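\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqD}{\overset{d}{=}}

\title{Joint scaling limit of a bipolar-oriented map and its dual\\ for general face weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kenyon, Miller, Sheffield and Wilson conjectured that the four trees of a random bipolar-oriented planar map converge jointly in the peanosphere sense. Gwynne, Holden and Sun proved this for infinite triangulations, and Borga and Maazoun for uniform bipolar orientations. We prove it for all critical face weights, in finite and infinite volume, assuming only that the walk encoding two of the trees has a non-degenerate Brownian limit. The weights may depend on the lengths of both sides of a face, so the limit is a Liouville quantum gravity surface with two space-filling SLE$_{\kappa'}$ curves, where any $\kappa'>8$ can occur. The angle between neighboring trees is always the critical angle $4\pi/(\kappa'-4)$ of imaginary geometry. For infinite maps we obtain joint convergence with the dual under the same assumption. For finite maps weighted by face degrees, we do so whenever the degree is in the Gaussian domain of attraction. We also prove a joint scaling limit for infinite maps with stable face degrees.
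\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

A bipolar orientation of a planar map is an acyclic orientation with one source and one sink, both on the outer face. If the edges are drawn upward, the leftmost and rightmost paths to the two poles form four trees, called NW, NE, SW and SE. Kenyon, Miller, Sheffield and Wilson \cite{KMSW} showed that the heights in the NW and SE trees form a lattice walk which determines the map. For natural random maps this walk converges to a correlated Brownian motion. By \cite{DMS}, that Brownian motion encodes a Liouville quantum gravity (LQG) surface with a space-filling SLE curve, and one says that the maps converge \emph{in the peanosphere sense}.

When faces are weighted by their degrees, the limit is $\sqrt{4/3}$-LQG with SLE$_{12}$. According to \cite[Conjecture 4.4]{KMSW}, the other two trees should converge jointly with the first two, to the trees of a perpendicular SLE$_{12}$ on the same surface. It is also observed in \cite{KMSW} that weights depending on the two side lengths of a face produce SLE$_{\kappa'}$ for any $\kappa'>8$.

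The conjecture has been proved for two models. Gwynne, Holden and Sun \cite{GHS} treated the infinite bipolar-oriented triangulation, together with its dual. Borga and Maazoun \cite{BM} treated uniform bipolar orientations with $n$ edges, using coalescent walks and the perturbed Tanaka equation, and anticipated that their method would extend to other degree weights. There are related results for Schnyder woods \cite{LSW} and for two classes of permutations \cite{Bor22}. For heavy-tailed face degrees, Kavvadias and Miller \cite{KM} found the limit of one pair of trees.

We show that, whatever the weights, Brownian convergence of one pair of trees implies joint convergence of all four. No moment assumption is needed. We identify the limit using the description of imaginary geometry flow lines in \cite{GHS,Bor23} and the formulas of Ang, Sun and Yu \cite{ASY}. The right angle in the conjecture turns out to be the case $\kappa'=12$ of a general rule: the NW and NE trees always meet at the smallest angle at which flow lines do not touch. For degree weights we also remove the third moment assumption from the finite-volume theorem of \cite{KMSW}, and we treat the stable regime in infinite volume.

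\subsection{Basic notation}

We omit integer parts when a multiple of $n$ is used as a time. We write $|\cdot|$ for the maximum norm, and $C,c$ for positive constants which may change from line to line. The following standard fact is used several times.
\begin{equation}\label{eq:stable}
\text{If $Z^n\to Z$ a.s.\ and $(Z^n,Y^n)\to(Z,F(Z))$ in law, then $Y^n\to F(Z)$ in probability.}
\end{equation}
Here $F$ is any measurable function.

\subsection{Background on bipolar-oriented maps}

\subsubsection{Maps and walks}

We follow \cite[Section 2]{KMSW}. An inner face has \emph{type} $(i,j)$ if it has $i+1$ edges on its left side and $j+1$ on its right side. The NW (resp.\ NE) path from a vertex repeatedly takes the leftmost (resp.\ rightmost) outgoing edge. The SW and SE paths go downward along incoming edges in the same way.

The \emph{Peano curve} $\lambda$ lists the edges as follows. If $\lambda(k)$ is the rightmost incoming edge at its top vertex, then $\lambda(k+1)$ is the leftmost outgoing edge there. This is a \emph{vertex step}. Otherwise $\lambda(k)$ is the highest left edge of a face, and $\lambda(k+1)$ is the lowest right edge of that face. This is a \emph{face step}.

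Let $\cL_k$ be the length of the NW path from the top of $\lambda(k)$, and $\cR_k$ the length of the SE path from its bottom. The walk $\cZ=(\cL,\cR)$ moves by $(-1,1)$ in a vertex step and by $(j,-i)$ in a face step of type $(i,j)$. This gives a bijection between maps with $n+1$ edges, with $\mathfrak l+1$ edges on the left boundary and $\mathfrak r+1$ on the right, and $n$-step walks from $(\mathfrak l,0)$ to $(0,\mathfrak r)$ in the quadrant $[0,\infty)^2$.

The two paths above, together with $\lambda(k)$, form a directed path $P_k$, the \emph{frontier}. Label its edges by consecutive integers which increase downward, giving $\lambda(k)$ the label $0$. The map is recovered from the walk by \emph{sewing}. In a vertex step $P_{k+1}=P_k$, and all labels increase by one. In a face step, a face is glued to the right of the edges with labels $0,\dots,i$. These edges leave the frontier for good. They are replaced by the right side of the face, which receives the labels $-j,\dots,0$.

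Exchanging left and right defines the \emph{mirror curve} $\dot\lambda$. Let $\dot\cL_k$ be the length of the SW path from the bottom of $\dot\lambda(k)$, and $\dot\cR_k$ the length of the NE path from its top. The walk $\dot\cZ=(\dot\cL,\dot\cR)$ has steps $(1,-1)$ and $(-j,i)$. We put $\sigma=\dot\lambda^{-1}\circ\lambda$; for a finite map this is the associated Baxter permutation \cite{BM}. The sewing procedure gives the following rule.
\begin{itemize}
\item[(O)] If a directed path leads from an edge $e$ to an edge $e'$, then both curves visit $e$ first. The curve $\lambda$ visits the left side of a face before its right side, and $\dot\lambda$ does the opposite.
\end{itemize}
Finally, the dual map, with its edges oriented from right to left and the outer face split in two, is again bipolar-oriented. We denote its walk by $\wt\cZ=(\wt\cL,\wt\cR)$.

\subsubsection{Random maps}

Let $\nu$ be a probability measure which gives mass $w_*>0$ to the vertex step and mass $w_{i,j}$ to the face step of type $(i,j)$. We always assume that $\nu$ is \emph{critical}, meaning that it has mean zero:
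\[
\sum_{i,j} i\,w_{i,j}=\sum_{i,j} j\,w_{i,j}=w_* .
\]
We speak of \emph{degree weights} if $w_{i,j}=w_{i+j}$ depends only on $i+j$. Examples are uniform bipolar orientations and uniform bipolar-oriented $k$-angulations for each $k\ge3$. We write $\P$ for the law under which the steps are iid with law $\nu$.

The \emph{infinite map} $G$ is obtained by sewing a two-sided iid sequence of steps; see \cite[Section 3.3]{GHS20}. Both coordinates of the walk oscillate. Hence every edge and vertex stays on the frontier for a finite time, and every ball around the root $\lambda(0)$ is determined by finitely many steps. We set $\dot\lambda(0)=\lambda(0)$ and measure all heights relative to the root. Lemma~\ref{lem:flip} shows that $\dot\lambda$ visits every edge.

For the \emph{finite map} $G_n$, fix $\mathfrak l,\mathfrak r\ge0$. Let $\cE_n$ be the event that the walk started from $(\mathfrak l,0)$ stays in the quadrant and is at $(0,\mathfrak r)$ at time $n$. Then $G_n$ is the map encoded by the walk under $\P_n=\P[\,\cdot\mid\cE_n]$. We let $n\to\infty$ along values with $\P[\cE_n]>0$.

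We consider two regimes.
\begin{itemize}
\item[(N)] For some $a_n,b_n>0$, the vector $(\cL_n/b_n,\cR_n/a_n)$ converges in law under $\P$ to a centered Gaussian vector with unit variances and correlation $\rho\in(-1,1)$.
\item[(S)] The weights are degree weights, and $\cR_n/a_n$ converges in law under $\P$ to an $\alpha$-stable law with $\alpha\in(1,2)$. In this case we put $b_n=a_n$.
\end{itemize}
In (N) we have $\rho\le0$, since the two coordinates of a step never have the same strict sign. If $\nu$ has finite variance, then (N) holds with $\rho<0$ unless all faces have $i=j$. For degree weights, (N) holds exactly when $x\mapsto\sum_{m\le x}m^3w_m$ is slowly varying. Then $a_n=b_n$ and $\rho=-1/2$, because $\sum_{i+j=m}i(i+1)=2\sum_{i+j=m}i(j+1)$.

\subsection{Background on SLE and LQG}\label{sec:lqg}

Given $\rho\in(-1,0]$, define $\kappa'\ge8$, $\gamma$, $\theta$ and $p$ by
\begin{equation}\label{eq:param}
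\rho=-\cos\frac{4\pi}{\kappa'},\qquad \gamma^2=\frac{16}{\kappa'},\qquad \theta=\frac\pi2-\frac{4\pi}{\kappa'-4},\qquad p=\frac1{1-2\rho}.
\end{equation}
The angle $\pi/2-\theta$ is the critical angle of \cite{IG4}. Take a $\gamma$-quantum cone or a unit area $\gamma$-quantum sphere, and an independent whole-plane imaginary geometry field. Let $\eta'$ be the space-filling SLE$_{\kappa'}$ whose left and right boundaries at a typical point are the flow lines of angles $\pi/2$ and $-\pi/2$. Let $\wt\eta'$ be the one whose left and right boundaries have angles $\theta+\pi$ and $\theta$. Both curves are parametrized by quantum area, and on the cone both are at the origin at time $0$.

Let $Z=(L,R)$ and $\wt Z=(\wt L,\wt R)$ be their boundary length processes, with length normalized to give unit variances. On the cone, each is a two-sided Brownian motion with correlation $\rho$ \cite{DMS}. On the sphere, each is a \emph{Brownian excursion in the quadrant} of duration one \cite{MS}. This excursion is the limit of correlated Brownian bridges conditioned to stay in the quadrant, as their endpoints tend to the origin; see \cite[Section 3]{MS} and \cite{DuW}. Its law is invariant under time reversal and under exchange of the coordinates. In both cases $Z$ determines $\wt Z$.

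Let $\psi(s)$ be the time at which $\wt\eta'$ visits $\eta'(s)$. It is defined for a.e.\ $s$, and $\psi$ preserves Lebesgue measure. Let $\eta^s$ be the flow line of angle $\theta$ from $\eta'(s)$. Consider the equation
\begin{equation}\label{eq:sde}
dX_t=\1_{X_t>0}\,dR_t-\1_{X_t\le0}\,dL_t+(2p-1)\,d\ell_t,\qquad X_s=0,
\end{equation}
where $\ell$ is the symmetric local time of $X$ at zero. The next proposition collects the known continuum results that we use.

\begin{prop}\label{prop:cont}
\begin{enumerate}
\item[(i)] When $Z$ is a Brownian motion, \eqref{eq:sde} has pathwise uniqueness and a strong solution $X^s$, which is a skew Brownian motion. Put $D^s=p\ell^s$. Thus $(X^s,D^s)|_{[s,t]}$ is a measurable function of $(Z-Z_s)|_{[s,t]}$. On the sphere we define it by the same function, for $0<s<t<1$.
\item[(ii)] For fixed $s<t$, a.s.\ $X^s_t\ne0$, and $X^s_t>0$ if and only if $\psi(s)<\psi(t)$.
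\item[(iii)] For fixed $s$, a.s.\ $D^s_t$ is the quantum length of $\eta^s\cap\eta'([s,t])$ for all $t$.
\end{enumerate}
\end{prop}

Part (i) is \cite[Theorem 1.7 and Section 2]{Bor23}. On the cone, \cite[Propositions 3.3 and 3.4]{GHS} construct from $\eta^s$ a skew Brownian motion with some parameter $p_\gamma(\theta)$. It is positive when $\eta'$ is to the left of $\eta^s$, and its local time is a constant $c_\gamma(\theta)$ times the length in (iii). By \cite[Section 4]{Bor23} it solves \eqref{eq:sde} with $p_\gamma(\theta)$ in place of $p$. By \cite[Theorems 1.1 and 1.2]{ASY},
\[
\frac{p_\gamma(\theta)}{1-p_\gamma(\theta)}=\frac{\sin\big((1-\frac{\gamma^2}4)(\frac\pi2-\theta)\big)}{\sin\big((1-\frac{\gamma^2}4)(\frac\pi2+\theta)\big)},\qquad
c_\gamma(\theta)=\frac{\cos\big((1-\frac{\gamma^2}4)\theta\big)}{\sin(\pi\gamma^2/8)} .
\]
For our $\theta$ and $\beta=4\pi/\kappa'$, these equal $\sin\beta/\sin2\beta$ and $\sin(3\beta/2)/\sin(\beta/2)=1+2\cos\beta$. So $p_\gamma(\theta)=p$ and $c_\gamma(\theta)=1/p$.

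Both (ii) and (iii) are almost sure properties of the curve-decorated surface $\eta'([s,t])$ \cite[Lemma 3.11]{GHS}. They therefore pass to the sphere by local absolute continuity, as in \cite[Section 4]{Bor23}; there we need them only for a.e.\ $s$ and $t$. If $\rho=0$, then $\wt\eta'=\eta'$ and the proposition reduces to Skorokhod's lemma, with $X^s_t=R_t-\min_{[s,t]}R$.

Since $\eta^s$ is the right boundary of $\wt\eta'$ at time $\psi(s)$, part (iii) gives
\begin{equation}\label{eq:height}
\wt R_{\psi(s)}=\lim_{t\to\infty}(D^s_t-D^0_t)\ \text{ on the cone},\qquad \wt R_{\psi(s)}=\lim_{t\uparrow1}D^s_t\ \text{ on the sphere}.
\end{equation}

\subsection{Statement of main results}

Define the rescaled walks
\[
Z^n_t=\Big(\frac{\cL_{nt}}{b_n},\frac{\cR_{nt}}{a_n}\Big),\qquad
\dot Z^n_t=\Big(\frac{\dot\cL_{nt}}{b_n},\frac{\dot\cR_{nt}}{a_n}\Big),\qquad
\wt Z^n_t=\Big(\frac{b_n\wt\cL_{nt}}{2n},\frac{a_n\wt\cR_{nt}}{2n}\Big).
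\]
We write $\dot Z^n=(\dot L^n,\dot R^n)$, and similarly for the other two.

\begin{theorem}\label{thm:inf}
Assume {\rm(N)}. For the infinite map,
\[
(Z^n,\dot Z^n,\wt Z^n)\to(Z,\wt Z,\wt Z)
\]
in law, uniformly on compact sets, where $(Z,\wt Z)$ is the pair on the quantum cone with the parameters \eqref{eq:param}.
\end{theorem}

The hypothesis cannot be weakened, since (N) is the convergence of $Z^n_1$.

\begin{theorem}\label{thm:fin}
Assume {\rm(N)}, consider the finite maps $G_n$, and let $(Z,\wt Z)$ be the pair on the quantum sphere with the parameters \eqref{eq:param}.
\begin{enumerate}
\item[(i)] If $Z^n\to Z$ in law, then $(Z^n,\dot Z^n)\to(Z,\wt Z)$ in law, uniformly on $[0,1]$. Jointly with this, the permuton of $\sigma$ converges to the skew Brownian permuton $\mu_{\rho,1-p}$ of \cite{Bor23}.
\item[(ii)] Suppose that either
\begin{enumerate}
\item[(a)] the weights are degree weights, or
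\item[(b)] $\nu$ has a finite moment of order $\kappa'/4$, and $w_{i,0},w_{0,j}>0$ for some $i,j\ge1$.
\end{enumerate}
Then the hypothesis of {\rm(i)} holds, and $(Z^n,\dot Z^n,\wt Z^n)\to(Z,\wt Z,\wt Z)$ in law.
\end{enumerate}
\end{theorem}

In case (a) we have $\kappa'=12$ and $\theta=0$. This proves the conjecture of \cite{KMSW} for all critical degree weights in the Gaussian domain of attraction. Every $\kappa'>8$ occurs in case (b): mix faces of type $(1,1)$, which alone give $\rho=-1$, with equal weights on the types $(k,0)$ and $(0,k)$, which alone give $\rho=-1/(k+1)$.

\begin{remark}
If $\nu$ has finite variance, the theorems say that $\wt\cR$ is asymptotically $2/\operatorname{Var}(\cR_1)$ times $\dot\cR$. For $k$-angulations this factor is $3/(k-2)$. The case $k=3$ of Theorem~\ref{thm:inf} is the main theorem of \cite{GHS}. For uniform bipolar orientations the factor is $1$, as in \cite{BM}.
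\end{remark}

\begin{theorem}\label{thm:stable}
Assume {\rm(S)}. For the infinite map, $(Z^n,\dot Z^n,\wt Z^n)$ converges in law, for the product of the Skorokhod topologies, to a triple $(Z,\dot Z,\wt Z)$ with the following properties.
\begin{enumerate}
\item[(i)] $Z$ is a centered two-sided $\alpha$-stable L\'evy process which makes jumps $(j,-i)$, $i,j>0$, at rate $\Pi(di,dj)=c\,(i+j)^{-2-\alpha}\,di\,dj$.
\item[(ii)] $\dot Z\eqD-Z$, and each of $Z$ and $\dot Z$ is a measurable function of the other.
\item[(iii)] $\wt Z$ is continuous. The process $2\wt R$ is the two-sided height process of $\dot R$, and $2\wt L_{-\cdot}$ is that of $\dot L_{-\cdot}$.
\end{enumerate}
\end{theorem}

Height processes are recalled in Section~\ref{sec:dual}. We do not identify the coupling in Theorem~\ref{thm:stable} in terms of SLE, and we do not treat finite maps under (S).

\subsection{Outline}

Section~\ref{sec:comb} describes an NE path by a Markov chain driven by $\cZ$, and identifies the dual walk as a pair of discrete height processes. Section~\ref{sec:one} finds the scaling limit of the chain. For general weights the chain is not a random walk, and the value of $p$ comes from a law of large numbers for its crossings of zero. Section~\ref{sec:two} passes from one path to the whole tree. This two-step plan is that of \cite{GHS}. Section~\ref{sec:fin} treats finite maps.

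\section{Properties of the mirror and dual walks}\label{sec:comb}

\subsection{Two symmetries}

The \emph{half-turn} rotates the map by $\pi$ and reverses all edges. It acts on each of $\cZ,\dot\cZ,\wt\cZ$ by reversing time and exchanging the two coordinates. It takes our model to the model with weights $w_{j,i}$, and preserves all our hypotheses. The law of the continuum pair $(Z,\wt Z)$ is invariant under the same operation, since rotating all flow lines by $\pi$ reverses both curves. So results about $\dot R^n$ and $\wt R^n$ imply the corresponding results about $\dot L^n$ and $\wt L^n$.

The \emph{flip} reflects the map in a horizontal line and reverses all edges. It preserves face types and boundary lengths. The Peano curve and the walk of the flipped map are the time reversals of $\dot\lambda$ and $\dot\cZ$. In particular, for $G_n$,
\begin{equation}\label{eq:flipfin}
(\dot\cZ_{n-k})_{0\le k\le n}\eqD(\cZ_k)_{0\le k\le n}.
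\end{equation}

\begin{lem}\label{lem:flip}
The law of the infinite map is invariant under the flip. Consequently $\dot\lambda$ visits every edge once, $\dot\cZ\eqD-\cZ$, and $\sigma\eqD-\sigma^{-1}(-\,\cdot)$.
\end{lem}

\begin{proof}
Let $F_n$ be the event that $\cR\ge\cR_0$ and $\cL\ge\cL_n$ on $[0,n]$. Given $F_n$, the first $n$ steps encode a map with $n+1$ edges and free boundary lengths. The probability of a map is proportional to $w_*^{\#\text{vertices}}\prod_{\text{faces}}w_{i,j}$, so this law is flip invariant.

Fix $\eps>0$. The event $F_n$ occurs if the first and last $\eps n$ steps are vertex steps and the walk moves by less than $\eps n/2$ in between. By the law of large numbers, $\P[F_n]\ge w_*^{2\eps n}/2$ for large $n$. Thus $\P[F_n]=e^{-o(n)}$.

Under $\P$, the frequency of any fixed finite pattern of steps deviates from its mean by more than $\delta$ with exponentially small probability. The same is therefore true given $F_n$. So the steps seen from a uniform time converge to the iid sequence, and the map rooted at a uniform edge converges locally to $G$. Flip invariance passes to the limit.
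\end{proof}

\subsection{Discrete flow lines}

Fix a time $s$. Define $\cX=\cX^s$ by $\cX_s=0$ and the following rule. If the step from $k$ to $k+1$ is a vertex step, then $\cX_{k+1}=\cX_k+1$. If it is a face step of type $(i,j)$, then
\begin{equation}\label{eq:chain}
\cX_{k+1}=\begin{cases}\cX_k-i,&\cX_k>i,\\ -j,&0\le\cX_k\le i,\\ \cX_k-j,&\cX_k<0.\end{cases}
\end{equation}
This is the coalescent walk of \cite{BM} with the opposite sign; for triangulations it appears in \cite{GHS}. Call the step a \emph{crossing} if it is a face step with $1\le\cX_k\le i$. Let $\cD^s_t$ be the sum of $\cX^s_k$ over the crossings with $s\le k<t$. Part (i) of the next lemma is due to \cite{BM}.

\begin{lem}\label{lem:chain}
Let $t>s$.
\begin{enumerate}
\item[(i)] $\sigma(s)<\sigma(t)$ if and only if $\cX^s_t\ge1$.
\item[(ii)] The edges of the NE path from the top of $\lambda(s)$ which have left the frontier by time $t$ are exactly its first $\cD^s_t$ edges.
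\end{enumerate}
\end{lem}

\begin{proof}
Let $e_k$ be the edge of $P_k$ with label $\cX_k$, and let $v_k$ be its top vertex. By \eqref{eq:chain}, $e_{k+1}=e_k$ unless $e_k$ is on the left side of the new face. In that case $e_{k+1}$ is the highest right edge of the face. So $v_{k+1}=v_k$ except at a crossing.

At a crossing, $v_k$ is an interior vertex of the left side of the new face. The NE path from $v_k$ follows that side for $\cX_k$ edges and reaches $v_{k+1}$. These edges leave the frontier in this step. Hence the first $\cD^s_t$ edges of the NE path from $v_s$ have left the frontier, and they lead to $v_t$. The rest of the path stays weakly to the right of $P_t$. This proves (ii).

If $\cX_t\ge1$, then $P_t$ leads upward from $v_t$ to $\lambda(t)$, so $\sigma(s)<\sigma(t)$ by (O).

For the converse, say that an edge is \emph{reachable} if one can get to it from $\lambda(s)$ by traversing faces from left to right. Each $e_k$ is reachable. We claim that so is every edge of $P_k$ with label in $[\cX_k,0]$. This holds for $k=s$. The only steps which add edges to this set are face steps with $\cX_k\le i$. Such a step adds the right side of a face whose left side contains a reachable edge, namely $\lambda(k)$ if $\cX_k\le0$ and $e_k$ otherwise. The claim follows by induction. So if $\cX_t\le0$, then $\lambda(t)$ is reachable, and $\sigma(t)<\sigma(s)$ by (O).
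\end{proof}

\subsection{The dual walk as a height process}\label{sec:dual}

Define the \emph{level} of the edge $\dot\lambda(k)$ to be $\dot\cR_k$. The mirror image of the sewing procedure shows the following.
\begin{itemize}
\item[(M)] The edges of the NE path from the top of $\dot\lambda(k)$ have levels $\dot\cR_k-1,\dot\cR_k-2,\dots$. As $k$ increases, each of them remains on this path until $\dot\cR$ first hits its level, and it is visited at that time.
\end{itemize}
For $s\le t$ let
\[
H^s_t=\#\big\{k\in[s,t):\dot\cR_k=\min\nolimits_{[k,t]}\dot\cR\big\}.
\]
This is the height process of the forest with \L ukasiewicz path $\dot\cR$ \cite{DL}. It depends only on the steps in $[s,t]$, and
\begin{equation}\label{eq:subadd}
H^r_t\le H^s_t\le H^s_r+H^r_t\quad(s\le r\le t),\qquad H^s_{t+1}\le H^s_t+1 .
\end{equation}

\begin{lem}\label{lem:dual}
In a finite map, $\wt\cR_t=H^0_t$. In the infinite map, $\wt\cR_t=H^s_t-H^s_0$ for all $|t|\le T$, provided that $s<-T$ and $\min_{[s,-T]}\dot\cR\le\min_{[-T,T]}\dot\cR$.
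\end{lem}

\begin{proof}
The Peano curve of the dual map is $\dot\lambda$ \cite[Lemma 2.5]{GHS}. The dual path whose length is $\wt\cR_t$ starts in the face $f$ to the right of $\dot\lambda(t)$, and leaves each face through its highest right edge. Let $\dot\lambda(k)$ be the highest right edge of $f$, so that $\wt\cR_t=\wt\cR_k+1$.

The curve $\dot\lambda$ traverses $f$ at time $k$. If $f$ has type $(i,j)$, its left edges have levels $\dot\cR_k+i,\dots,\dot\cR_k$. By (M), each of them is visited at the first time after $k$ at which $\dot\cR$ equals its level. Since $\dot\cR$ decreases by at most one per step, $k$ is the last time before $t$ with $\dot\cR_k\le\dot\cR_t$. If instead $f$ is the outer face, then $\dot\cR_t$ is a strict running minimum and no such time exists.

Iterating, the faces on the dual path correspond to the times $k<t$ with $\dot\cR_k=\min_{[k,t]}\dot\cR$. In the infinite map, the condition on $s$ ensures that the times $k<s$ with this property are the same for all $|t|\le T$.
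\end{proof}

We use the following theorem of Duquesne and Le Gall \cite[Theorems 2.3.1, 2.3.2 and Corollary 2.5.1]{DL}. Suppose that $\dot\cR$ has iid centered steps in $\{-1,0,1,\dots\}$, and that $\dot R^n$ converges to a stable process $\dot R$ of index in $(1,2]$. Then
\begin{equation}\label{eq:DL}
\Big(\dot R^n_t,\frac{a_n}nH^0_{nt}\Big)_{t\ge0}\to(\dot R,\mathsf H^0)\quad\text{in law}.
\end{equation}
Here the height process $\mathsf H^0$ is continuous and is a measurable function of $\dot R$. For a standard Brownian motion, $\mathsf H^0_t=2(\dot R_t-\min_{[0,t]}\dot R)$. Define $\mathsf H^s$ in the same way from the increments after time $s$. The \emph{two-sided} height process is $t\mapsto\lim_{s\to-\infty}(\mathsf H^s_t-\mathsf H^s_0)$.

\section{Joint convergence of one Peano curve and one flow line}\label{sec:one}

In this section we work under $\P$, and write $\cX=\cX^0$ and $\cD=\cD^0$. Put
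\[
X^n_t=\frac{(\cX_{nt})^+}{a_n}-\frac{(\cX_{nt})^-}{b_n},\qquad D^n_t=\frac{\cD_{nt}}{a_n}.
\]

\subsection{The Gaussian regime}

\begin{prop}\label{prop:gauss}
Under {\rm(N)}, $(Z^n,X^n,D^n)\to(Z,X^0,D^0)$ in law, uniformly on compact sets.
\end{prop}

Let $\xi$ be one step of $\cZ$, with its coordinates divided by $b_n$ and $a_n$. Let $\Sigma$ be the limiting covariance matrix. By the normal convergence criterion, for every $\eps>0$,
\begin{equation}\label{eq:crit}
n\P[|\xi|>\eps]\to0,\qquad n\E[\xi;|\xi|\le\eps]\to0,\qquad n\E[\xi\xi^{T};|\xi|\le\eps]\to\Sigma .
\end{equation}
Let $B_n=\{(i,j):i\le\eps a_n,\ j\le\eps b_n\}$. Since $\E\xi=0$, the second limit gives the first statement below. The other two follow from it, the third limit, and $w_*=\sum iw_{i,j}$:
\begin{equation}\label{eq:mom}
\frac n{a_n}\sum_{B_n^c}i\,w_{i,j}\to0,\qquad \frac n{a_n^2}\sum_{B_n}i(i+1)w_{i,j}\to1,\qquad \frac n{a_nb_n}\sum_{B_n}i(j+1)w_{i,j}\to-\rho .
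\end{equation}

Let $x_m$ be the value of $\cX$ just before its $m$th crossing, and let $(i_m,j_m)$ be the type of that step.

\begin{lem}\label{lem:lln}
The triples $(x_m,i_m,j_m)$ are iid, and take the value $(x,i,j)$ with probability $\1_{1\le x\le i}\,w_{i,j}/w_*$. Under {\rm(N)}, the sums over $m\le un/a_n$ of
\[
\frac{x_m}{a_n},\qquad\frac{i_m-x_m+1}{a_n},\qquad\frac{j_m+1}{b_n}
\]
converge in probability to $u/(2w_*)$, $u/(2w_*)$ and $-\rho u/w_*$, locally uniformly in $u\ge0$.
\end{lem}

\begin{proof}
While $\cX\le0$ it moves like $-\cL$, until it hits $1$. It then moves like $\cR$ until the next crossing. So there are infinitely many crossings, and the triples are iid.

Between the visit to $1$ and the next crossing, the expected number of visits to $x\ge1$ is
\[
\sum_{k\ge0}\P\big[\min\nolimits_{[0,k]}\cR\ge0,\ \cR_k=x-1\big]=\sum_{k\ge0}\P\big[\max\nolimits_{[0,k]}\cR=\cR_k=x-1\big],
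\]
by reversing the order of the steps. The right side is the expected number of visits of $\cR$ to $x-1$ before it first hits $x$. The walk $\cR$ oscillates, and its only upward step is $+1$, which has probability $w_*$. So this number is $1/w_*$. Multiplying by $w_{i,j}$ gives the law of the triple.

By the first limit in \eqref{eq:mom}, with probability tending to one $(i_m,j_m)\in B_n$ for all $m\le un/a_n$. Discard the terms with $(i_m,j_m)\notin B_n$. By the other two limits, the means of the three sums converge to the stated values. Each variance is at most $2\eps$ times the mean, for large $n$. Since $\eps$ is arbitrary, the sums converge in probability. They are monotone in $u$, so the convergence is locally uniform.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
\emph{Step 1: decomposition.} Put $U_k=(\cX_k)^+$ and $V_k=(1-\cX_k)^+$, so that $U_kV_k=0$. Let
\[
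\mathcal M^+_k=\sum_{m<k}\1_{\cX_m\ge1}(\cR_{m+1}-\cR_m),\qquad \mathcal M^-_k=\sum_{m<k}\1_{\cX_m\le0}(\cL_{m+1}-\cL_m).
\]
Let $J_k$ be the number of crossings before time $k$. The number of steps of $\cX$ from $0$ to $1$ before time $k$ is $J_k$ or $J_k+1$. So \eqref{eq:chain} gives
\begin{equation}\label{eq:tanaka}
U=\mathcal M^++\mathcal A^+,\qquad V=1+\mathcal M^-+\mathcal A^-,
\end{equation}
where $\mathcal A^\pm$ are nondecreasing and
\[
\mathcal A^+_k-\sum_{m\le J_k}(i_m-x_m+1)\in\{0,1\},\qquad \mathcal A^-_k=\sum_{m\le J_k}(j_m+1).
\]

\emph{Step 2: tightness.} In $Z^n$, $\mathcal M^+_{n\cdot}/a_n$ and $\mathcal M^-_{n\cdot}/b_n$, replace each rescaled step $\xi$ by $\xi\1_{|\xi|\le1}-\E[\xi;|\xi|\le1]$. By \eqref{eq:crit}, this changes the processes by $o(1)$ in probability, locally uniformly. The new processes are martingales with bounded jumps which satisfy Lindeberg's condition. Their predictable brackets grow by $O(1/n)$ per step. So they are tight, their limits are continuous, and their fourth moments are bounded at each fixed time.

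The process $\mathcal A^+$ increases only in steps after which $U\le1$. By \eqref{eq:tanaka}, its increment over any interval is therefore at most one plus the oscillation of $\mathcal M^+$ on that interval. Hence $\mathcal A^+_{n\cdot}/a_n$ is tight, with continuous limits. Lemma~\ref{lem:lln} now shows that $a_nJ_{nt}/n$ is tight for each $t$, and then that
\[
\mathcal A^+_{nt}/a_n-D^n_t\to0,\qquad \mathcal A^-_{nt}/b_n+2\rho D^n_t\to0
\]
in probability, locally uniformly in $t$. So $X^n$ and $D^n$ are also tight, with continuous limits.

\emph{Step 3: identification.} Take a joint subsequential limit $(Z,M^\pm,T^\pm,X,D)$. Here $T^+$ and $T^-$ are the limits of the rescaled times spent by $\cX$ in $[1,\infty)$ and $(-\infty,0]$. In the filtration generated by all these processes, $Z$ and $M^\pm$ are continuous martingales. The process $Z$ is a Brownian motion with covariance $\Sigma$, and
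\[
\langle M^+\rangle=\langle M^+,R\rangle=T^+,\qquad\langle M^-\rangle=\langle M^-,L\rangle=T^-,\qquad T^+_t+T^-_t=t .
\]
By \eqref{eq:tanaka}, the positive and negative parts of $X$ are
\begin{equation}\label{eq:parts}
X^+=M^++D,\qquad X^-=M^--2\rho D .
\end{equation}
Moreover $D$ increases only on $\{X=0\}$, since $V=0$ just before a crossing and $U=0$ just after it.

Apply the occupation time formula to the semimartingales $X^\pm$. It shows that $dT^+$ is carried by $\{X>0\}$ and $dT^-$ by $\{X<0\}$. These two measures add up to Lebesgue measure. Hence $dT^+=\1_{X>0}\,dt$ and $dT^-=\1_{X<0}\,dt$, and the zero set of $X$ is Lebesgue null. The martingales $M^+-\int\1_{X>0}\,dR$ and $M^--\int\1_{X\le0}\,dL$ then have zero bracket, so they vanish.

Adding the identities \eqref{eq:parts} and comparing with Tanaka's formula gives $\ell=(1-2\rho)D$, that is, $D=p\ell$. Subtracting them gives \eqref{eq:sde}, since $(1+2\rho)p=2p-1$. By Proposition~\ref{prop:cont}(i), $(X,D)=(X^0,D^0)$.
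\end{proof}

\subsection{The stable regime}

\begin{prop}\label{prop:stab}
Under {\rm(S)}, $Z^n$ converges to the process $Z$ of Theorem~\ref{thm:stable}. There are processes $X^0,D^0$, which are measurable functions of $Z|_{[0,\infty)}$, such that $(Z^n,X^n_t,D^n_t)\to(Z,X^0_t,D^0_t)$ in law for every $t>0$. Moreover $X^0_t\ne0$ a.s.\ for each $t>0$, and $D^0_t\to\infty$ a.s.\ as $t\to\infty$.
\end{prop}

\begin{proof}
\emph{Step 1: the limiting equation.} Let $\mu(m)=\sum_{k\ge m}w_k$. This is the probability of a face step with $i=m$, and also of one with $j=m$. We have $\nu[i\ge x,\,j\ge y]=\nu[i\ge x+y]$, and by (S) this tail is regularly varying with index $-\alpha$. This gives $Z^n\to Z$; compare \cite{KM}.

From $x\ge0$, a face step takes the chain to $-j$ with probability $\sum_{i\ge x}w_{i+j}=\mu(x+j)$. It follows that $\cX$ is a random walk with the law of $\cR$, in the filtration of $\cZ$. This calculation was made for uniform bipolar orientations in \cite{BM}.

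By Aldous' criterion, the pair $(Z^n,X^n)$ is tight in the Skorokhod space of $\R^3$-valued paths. In a subsequential limit $(Z,X)$, each of $Z$ and $X$ is a L\'evy process in the joint filtration, and $X\eqD R$. Put
\[
g(x;i,j)=-i\,\1_{x>i}-(x+j)\1_{0\le x\le i}-j\,\1_{x<0},\qquad\text{so that }-(i+j)\le g\le0 .
\]
For $j>0$, the function $g$ is continuous except where $x=i$. Since $\Pi$ has a density, a.s.\ no jump of $Z$ has $i=X_{t-}$. So \eqref{eq:chain} passes to the limit: $X$ jumps by $g(X_{t-};i,j)$ when $Z$ jumps by $(j,-i)$, and at no other time. As $X$ is a purely discontinuous martingale, it is the integral of $g(X_{t-};\cdot)$ against the compensated jump measure of $Z$.

\emph{Step 2: pathwise uniqueness.} We use the Yamada--Watanabe method; see \cite{LM} for other equations with one-sided jumps. Let $\phi$ be the even function with $\phi(0)=0$ and $\phi'(y)=\min(y/\eps,1)$ for $y\ge0$. For $x'\le x$ put
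\[
y=x-x',\qquad \delta=g(x;i,j)-g(x';i,j),\qquad m=\max\big(\eps,\min(|x|,|x'|)\big).
\]
Then $|\delta|\le i+j$. Also $y+\delta\ge0$, because $x+g(x;i,j)$ is nondecreasing in $x$. Note that $\delta=0$ if $x<0$, and also if $i<x'$. We claim that $\Phi=\phi(y+\delta)-\phi(y)-\phi'(y)\delta$ satisfies
\begin{equation}\label{eq:yw}
\int\Phi\,d\Pi\le C\eps\,m^{-\alpha}.
\end{equation}
There are three cases.
\begin{itemize}
\item Suppose $y\ge2\eps$. Then $\Phi\le\eps$, and $\Phi=0$ unless $|\delta|\ge y/2$. The latter forces $i+j\ge m/2$. Indeed, if $x'<0\le x$ then $y\ge m$, and if $x'\ge0$ then we need both $i\ge x'$ and $i+j\ge\eps$. Since $\Pi[i+j\ge m/2]\le Cm^{-\alpha}$, we get \eqref{eq:yw}.
\item Suppose $y<2\eps$ and $m\le2\eps$. Then $\Phi\le\min(\delta^2/\eps,2|\delta|)$, whose integral is at most $C\eps^{1-\alpha}$.
\item Suppose $y<2\eps<m$. Then $x$ and $x'$ have the same sign, and we may assume $x'=m$. We have $\delta=0$ for $i<m$, $|\delta|\le2\eps+j$ for $m\le i<x$, and $|\delta|=y$ for $i\ge x$. Integrating $\Phi\le2|\delta|$ gives \eqref{eq:yw}.
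\end{itemize}

Let $X,X'$ be two solutions driven by the same $Z$, each with the law of $R$. The density of $X_s$ is at most $Cs^{-1/\alpha}$. By It\^o's formula and \eqref{eq:yw},
\[
\E\,\phi(X_t-X'_t)\le C\eps\int_0^t\E\big[\max(\eps,|X_s|)^{-\alpha}\big]\,ds\le C_t\,\eps^{2-\alpha}.
\]
Letting $\eps\to0$ gives $X=X'$. By the Yamada--Watanabe theorem, $X$ is a function $X^0$ of $Z$ which does not depend on the subsequence.

\emph{Step 3: the length.} Let $D^0_t$ be the sum of $X^0_{s-}$ over the jumps at times $s\le t$ with $0<X^0_{s-}\le i$. The terms larger than $\delta$ come from jumps of $Z$ larger than $\delta$. So for a.e.\ $\delta>0$ their sum is the limit of the corresponding discrete sum.

The local limit theorem gives $\P[\cX_k=x]\le C/a_k$. Hence the remaining terms of $D^n_t$ have expected sum at most
\[
C_t\frac{n}{a_n^2}\sum_{x\le\delta a_n}x\,\nu[i\ge x].
\]
By Karamata's theorem, the limit superior of this is at most $C_t\delta^{2-\alpha}$. So $D^n_t\to D^0_t$ jointly with the other processes. Finally, $X^0$ spends an infinite amount of time in $[1,2]$, where jumps with $i\ge2$ occur at a constant rate. Thus $D^0_t\to\infty$.
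\end{proof}

\section{Joint convergence of two Peano curves}\label{sec:two}

Assume (N) or (S), and consider the infinite map. Couple copies of it, one for each $n$, so that $Z^n\to Z$ a.s. Let $X^{s,n}$ and $D^{s,n}$ be the rescaled processes started at time $ns$. Under (S), define $X^s,D^s$ by shifting time. By stationarity, Propositions~\ref{prop:gauss} and~\ref{prop:stab}, and \eqref{eq:stable},
\begin{equation}\label{eq:inprob}
(X^{s,n}_t,D^{s,n}_t)\to(X^s_t,D^s_t)\quad\text{in probability, for all }s<t .
\end{equation}
In both regimes, $X^s_t\neq0$ a.s.\ and $D^0_t\to\infty$.

We first show that the two curves fill comparable regions in comparable times.

\begin{lem}\label{lem:tight}
For $K,\eps>0$ there is $A$ such that, for large $n$, the following holds with probability at least $1-\eps$. For all $|m|\le Kn$ and all $t\ge An$,
\[
|\sigma(m)|<An,\qquad|\sigma^{-1}(m)|<An,\qquad\dot\cR_m=\cD^{\sigma^{-1}(m)}_t-\cD^0_t .
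\]
\end{lem}

\begin{proof}
Let $d=1-\min_{|m|\le Kn}\dot\cR_m$. By (M), the NE paths from the tops of the edges $\dot\lambda(m)$, $|m|\le Kn$, all contain the same edge $e$ of level $-d$. It is the $d$th edge of the path from the root.

By Lemma~\ref{lem:flip}, $d/a_n$ is tight. By \eqref{eq:inprob}, we can choose $A$ so that $\cD^0_{An}\ge d$ with probability at least $1-\eps/4$ for large $n$. On this event, Lemma~\ref{lem:chain}(ii) shows that $e$ has left the frontier by time $An$. So $\lambda$ visits $e$ before time $An$. Each $\dot\lambda(m)$ lies below $e$, so $\sigma^{-1}(m)<An$ by (O).

For $t\ge An$, Lemma~\ref{lem:chain}(ii) also shows that $\cD^{\sigma^{-1}(m)}_t$ and $\cD^0_t$ count all the edges of their paths up to $e$, and the same edges after $e$. Their difference is therefore $\dot\cR_m$.

The half-turn gives the lower bound on $\sigma^{-1}$. The bounds on $\sigma$ then follow from Lemma~\ref{lem:flip}.
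\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:inf} and~\ref{thm:stable}]
Put $\psi^n(s)=\sigma(ns)/n$. Fix $s$ and apply Lemma~\ref{lem:tight} twice, first to bound $\sigma(ns)$ and then with this bound as $Kn$. We find that the identities
\begin{align*}
\psi^n(s)&=\int_{-A}^A\big(\1_{\psi^n(t)<\psi^n(s)}-\1_{\psi^n(t)<0}\big)\,dt,\\
\dot R^n_{\psi^n(s)}&=D^{s,n}_A-D^{0,n}_A
\end{align*}
hold with probability tending to one as $n\to\infty$ and then the integer $A\to\infty$.

By Lemma~\ref{lem:chain}(i) and \eqref{eq:inprob}, each indicator converges in probability, for a.e.\ $t$. So for fixed $A$, both right sides converge in probability to functions of $Z$. It follows that $\psi^n(s)$ and $\dot R^n_{\psi^n(s)}$ converge in probability to functions $\Psi(s)$ and $\Xi(s)$ of $Z$, obtained by letting $A\to\infty$. Under (N), Proposition~\ref{prop:cont}(ii) and \eqref{eq:height} give
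\begin{equation}\label{eq:ident}
\Psi(s)=\psi(s),\qquad\Xi(s)=\wt R_{\psi(s)} .
\end{equation}

Let $f$ be continuous with compact support. Since $\sigma$ is a bijection,
\[
\int f(u)\dot R^n_u\,du=\int f(\psi^n(s))\dot R^n_{\psi^n(s)}\,ds+o(1)\quad\text{in probability}.
\]
The integrand on the right is bounded by a tight random variable. By Lemma~\ref{lem:tight}, it is supported in a tight interval. Hence
\[
\int f(u)\dot R^n_u\,du\to\int f(\Psi(s))\,\Xi(s)\,ds\quad\text{in probability}.
\]
The processes $\dot R^n$ are tight by Lemma~\ref{lem:flip}, and a c\`adl\`ag path is determined by countably many such integrals. So $\dot R^n$ converges in probability to a function $\dot R$ of $Z$.

Under (N), \eqref{eq:ident} and the fact that $\psi$ preserves measure give $\dot R=\wt R$. By the half-turn, $\dot L^n$ also converges to a function of $Z$, which equals $\wt L$ under (N). Lemma~\ref{lem:flip} shows that $\dot Z\eqD-Z$, and that the roles of $Z$ and $\dot Z$ can be exchanged.

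It remains to treat the dual. Fix $K$. With probability tending to one as $n\to\infty$ and then $A\to\infty$, the condition of Lemma~\ref{lem:dual} holds with $T=Kn$ and $s=-An$. By \eqref{eq:DL} and \eqref{eq:stable}, $\wt R^n$ therefore converges in probability, uniformly on $[-K,K]$, to one half of the two-sided height process of $\dot R$. Under (N) this limit is $\dot R$ itself. The half-turn gives the statement for $\wt L^n$.
\end{proof}

\section{Finite maps}\label{sec:fin}

Assume (N) throughout this section, and start the walk from $(\mathfrak l,0)$. Let $\Gamma$ be the lattice generated by the differences of the steps of $\nu$. We use two standard consequences of the local limit theorem \cite{Gri,Don} and the invariance principle for bridges \cite{Lig}.
\begin{itemize}
\item[(L1)] We have $\sup_z\P[\cZ_m=z]\le C/(a_mb_m)$. Similarly, the point probabilities of $\cL_m$ and $\cR_m$ are at most $C/b_m$ and $C/a_m$.
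\item[(L2)] Let $x,y$ be lattice points with $y-x\in m(-1,1)+\Gamma$, whose rescalings lie in a fixed compact subset of the open quadrant. For large $m$, the probability of going from $x$ to $y$ in $m$ steps inside the quadrant is at least $c/(a_mb_m)$. If the rescaled endpoints converge, the walk conditioned on this event converges to the Brownian bridge conditioned to stay in the quadrant.
\end{itemize}

\subsection{The two Peano curves}

\begin{proof}[Proof of Theorem~\ref{thm:fin}(i)]
Fix $0<s<t<1$ and $0<\eps<\min(s,1-t)$. Since $Z^n\to Z$, the points $Z^n_\eps$ and $Z^n_{1-\eps}$ lie in a suitable compact subset of the open quadrant, except on an event of small probability $\delta$.

Condition on these two points, and let $F$ be an event which depends on the steps in $[ns,nt]$. Apply (L1) to the steps in $[\eps n,ns]$, and (L2) to the denominator of the conditional probability. We obtain, for large $n$,
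\begin{equation}\label{eq:bulk}
\P_n[F]\le\delta+C_{\delta,s,t}\,\P[F].
\end{equation}
Hence the triples $(Z^n-Z^n_s,X^{s,n},D^{s,n})$ are tight on $[s,t]$, and every subsequential limit is absolutely continuous with respect to the limit in Proposition~\ref{prop:gauss}. In such a limit, the last two coordinates are thus the same function of the first. So if we couple the maps in such a way that $Z^n\to Z$ a.s., then \eqref{eq:inprob} holds for $0<s<t<1$.

We have $\sigma(k)=\#\{m:\sigma(m)<\sigma(k)\}$. By Lemma~\ref{lem:chain}(i), Proposition~\ref{prop:cont}(ii) and bounded convergence, $\sigma(ns)/n\to\psi(s)$ in probability for a.e.\ $s$. The permuton of $\sigma$ therefore converges to the image of Lebesgue measure under $s\mapsto(s,\psi(s))$. This measure is $\mu_{\rho,1-p}$, since the processes $-X^s$ solve the equation which defines that permuton in \cite{Bor23}.

By \eqref{eq:flipfin}, $\dot R^n$ converges in law to the time reversal of $R$, which has the law of $\wt R$. Let $\widehat R$ be a subsequential limit of $\dot R^n$, taken jointly with the objects above. By Lemma~\ref{lem:chain}(ii), $\dot\cR_{\sigma(ns)}\ge\cD^{ns}_{nt}$ for all $t\in(s,1)$. Passing to the limit and using \eqref{eq:height}, we get
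\[
\widehat R_{\psi(s)}\ge\wt R_{\psi(s)}\quad\text{for a.e.\ }s.
\]
Both processes are continuous and $\psi$ preserves measure, so $\widehat R\ge\wt R$ everywhere. They have the same law, so they are equal. The half-turn gives the convergence of $\dot L^n$.
\end{proof}

\subsection{Convergence of the conditioned walk}

From now on assume (a) or (b) of Theorem~\ref{thm:fin}. In both cases $a_n/b_n$ is bounded above and below. Let $Q_m$ be the event that the walk stays in the quadrant for $m$ steps, and put $u_m=\P[Q_m]$.

In case (b), convergence of the conditioned walk is essentially the theorem of Duraj and Wachtel \cite{DuW}. We give one proof for both cases. It rests on regular variation of the survival probability, an idea used by Garbit \cite{Gar} for meanders with finite variance.

\begin{lem}\label{lem:meander}
The sequence $u_m$ is comparable to a regularly varying sequence, and to its analogue for the half-turned model. For all $K>0$,
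\begin{align}
\limsup_{m\to\infty}\ u_m^{-1}\,\P\big[Q_m,\ |\cZ_m|>Ka_m\big]&\le Ce^{-cK^2},\label{eq:end}\\
\limsup_{m\to\infty}\ u_m^{-1}\,\P\big[Q_{2m},\ \max\nolimits_{k\le m}|\cZ_k|>Ka_m\big]&\le Ce^{-cK^2}.\label{eq:max}
\end{align}
\end{lem}

\begin{proof}
\emph{Step 1: reduction to $\mathfrak l=0$.} In both cases some step $(j,0)$ with $j\ge1$ has positive probability. Repeating it a fixed number $k$ of times leads from the origin to a point $(l,0)$ with $l\ge\mathfrak l$. So $u_m$ is at most a constant times the probability of surviving $m+k$ steps from the origin. It is also at least the probability of surviving $m$ steps from the origin. The upper bound remains valid with the event in \eqref{eq:end} included, up to a bounded shift of the endpoint. Thus for the first assertion and \eqref{eq:end} we may take $\mathfrak l=0$.

\emph{Step 2: case {\rm(b)}.} Here $\rho<0$. After the linear map which makes the covariance the identity, the quadrant is a wedge of angle $4\pi/\kappa'$. We translate the wedge slightly, so that the lattice quadrant lies in its interior. The walk can move arbitrarily deep into it, using steps $(j,0)$ and then vertex steps.

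Under our moment assumption, \cite[Theorems 1 and 3]{DW} state that $u_m\sim c\,m^{-\kappa'/8}$. They also state that the rescaled endpoint given $Q_m$ converges to a law whose density is a Gaussian density times a harmonic function of degree $\kappa'/4$. This gives the first assertion and \eqref{eq:end}.

\emph{Step 3: case {\rm(a)}.} Bousquet-M\'elou, Fusy and Raschel \cite[Section 2]{BFR} construct an involution on walks of length $m$ with the following properties. It preserves the number of vertex steps, and the number of face steps with each value of $i+j$. It exchanges $\cR_0-\min\cR$ with $\cL_m-\min\cL$. It fixes $\cL_0-\min\cL$ and $\cR_m-\min\cR$.

For degree weights, this involution preserves $\P$. It maps $Q_m$ onto $\{\cL_0=\cL_m=\min\cL\}$. On $Q_m$, the quantity $|\cZ_m|$ is at most the oscillation of $\cR$ along the image walk.

Appending a vertex step turns the image event into the event that $\cL$ first hits $-1$ at time $m+1$. The walk $\cL$ is aperiodic, because its steps include $0$ and $-1$. By the cycle lemma and the local limit theorem,
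\[
w_*u_m=\frac{\P[\cL_{m+1}=-1]}{m+1}\sim\frac{c}{m\,a_m}.
\]
The cycle lemma also shows that the walk conditioned on this hitting event is a cyclic shift of the walk conditioned on $\cL_{m+1}=-1$. A cyclic shift at most doubles the oscillation of $\cR$. Given $\cL_{m+1}=-1$, each half of the walk has bounded density with respect to $\P$, again by the local limit theorem. So \eqref{eq:end} follows from the invariance principle and the Gaussian tail of the Brownian oscillation.

\emph{Step 4: the maximum.} We claim that there is $K_0$ with the following property, for large $m$ and all $m'\le2m$ and $y\ge0$. Condition one coordinate of the walk to stay at most $y$ below its starting value for $m'$ steps. Then, with probability at least $1/2$, the whole walk stays within $K_0a_m$ of its starting point during these steps.

We adapt an argument of Bolthausen \cite{Bol}. For the unconditioned walk, let $t_0=0$. Let $t_{k+1}$ be the first time after $t_k$ at which the chosen coordinate is more than $y$ below its value at time $t_k$. Let $\tau_y$ be the first $t_k$ with $t_{k+1}-t_k>m'$. The $m'$ steps after $\tau_y$ have the conditioned law.

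Each $t_k$ with $k\ge1$ is a strict descending ladder time, and there is no such time in $(\tau_0,\tau_0+m']$. So the interval $[t_k,t_{k+1})$ which contains $\tau_0$ has length more than $m'$. Therefore $\tau_y\le\tau_0$. By the invariance principle, $\tau_0/m$ is tight, and so is the oscillation of $\cZ/a_m$ on $[0,\tau_0+2m]$. This proves the claim.

Now let $K\ge2K_0$, and let $T$ be the first time at which $|\cZ|>Ka_m$. On $\{T\le m\}\cap Q_T$, one coordinate exceeds $Ka_m$ at time $T$. For $Q_{2m}$ to occur, the other coordinate must stay nonnegative until time $2m$. Given that it does, the claim shows that the large coordinate stays above $Ka_m/2$ with probability at least $1/2$. Hence
\[
\P[Q_{2m},\ T\le m]\le2\,\P\big[Q_{2m},\ |\cZ_{2m}|>Ka_m/2\big].
\]
So \eqref{eq:max} follows from \eqref{eq:end}. For $K<2K_0$ it holds after enlarging $C$.
\end{proof}

Apply (L1) to the last $m/2$ steps. For $\eta>0$ and large $m$, this gives
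\begin{equation}\label{eq:layer}
\P\big[Q_m,\ \min(\cL_m,\cR_m)\le\eta a_m\big]\le C\eta\,u_{m/2}\le C\eta\,u_m .
\end{equation}

\begin{lem}\label{lem:dens}
For large $n$, all $m\le n/2$, and every event $F$ which depends on the first $m$ steps,
\[
\P_n[F]\le C\,\P[F\cap Q_m]/u_n .
\]
\end{lem}

\begin{proof}
By \eqref{eq:end} and \eqref{eq:layer}, given $Q_{n/3}$, the rescaled endpoint lies in a fixed compact subset of the open quadrant with probability at least $1/2$. The same holds for the last $n/3$ steps, read backward from $(0,\mathfrak r)$. Join these two pieces using (L2); the lattice condition holds because $\P[\cE_n]>0$. We get $\P[\cE_n]\ge c\,u_n^2/a_n^2$.

On $F\cap\cE_n$, the first $m$ steps lie in $F\cap Q_m$. The last $n/4$ steps, read backward, stay in the quadrant. The remaining steps number at least $n/4$ and have a prescribed sum. By (L1), $\P[F\cap\cE_n]\le C\,\P[F\cap Q_m]\,u_n/a_n^2$. Dividing the two estimates proves the lemma.
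\end{proof}

\begin{prop}\label{prop:exc}
Under $\P_n$, $Z^n$ converges in law to the Brownian excursion in the quadrant.
\end{prop}

\begin{proof}
We have $a_{\eps n}/a_n\to\sqrt\eps$. By Lemma~\ref{lem:dens}, \eqref{eq:max} and regular variation,
\[
\limsup_{n\to\infty}\P_n\Big[\max_{t\le\eps}|Z^n_t|>\delta\Big]\le C\eps^{-C}e^{-c\delta^2/\eps}.
\]
This tends to zero as $\eps\to0$. By the half-turn, the same holds on $[1-\eps,1]$.

For fixed $\eps$, Lemma~\ref{lem:dens}, \eqref{eq:end} and \eqref{eq:layer} show that $Z^n_\eps$ and $Z^n_{1-\eps}$ are tight in the open quadrant. By (L2), every subsequential limit of $Z^n|_{[\eps,1-\eps]}$ is a mixture of Brownian bridges conditioned to stay in the quadrant. As $\eps\to0$, their endpoints tend to the origin in probability, so these mixtures converge to the excursion.
\end{proof}

\subsection{The dual map}

\begin{proof}[Proof of Theorem~\ref{thm:fin}(ii)]
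By Proposition~\ref{prop:exc}, part (i) and the half-turn, it remains to show that $\wt R^n-\dot R^n\to0$ uniformly, in probability. Recall that $\wt\cR=H^0$. Under $\P$ we take $\dot\cZ$ to have the law of $-\cZ$.

\emph{Step 1: the ends.} We claim that, for each $\delta>0$,
\begin{equation}\label{eq:ends}
\lim_{\eps\to0}\limsup_{n\to\infty}\P_n\Big[\max_{t\le\eps n}H^0_t+\max_{t\ge(1-\eps)n}H^{(1-\eps)n}_t>\frac{\delta n}{a_n}\Big]=0 .
\end{equation}
By \eqref{eq:DL}, we can choose $h_m=\lceil C_0m/a_m\rceil$ so that $\P[\max_{t\le m}H^0_t\ge h_m]\le1/2$ for all $m\ge1$. By \eqref{eq:subadd} and the strong Markov property,
\[
\P\Big[\max_{t\le m}H^0_t\ge Kh_m\Big]\le2^{-K}\quad\text{for all integers }K\ge1.
\]

Let $m\le n/4$, and let $F$ depend on the steps of $\cZ$ in $[m,2m]$. Lemma~\ref{lem:dens} gives
\[
\P_n[F]\le C(u_m/u_n)\P[F]\le C(n/m)^C\P[F].
\]
By the half-turn, the same bound holds for the window $[n-2m,n-m]$. By \eqref{eq:flipfin}, it holds for the steps of $\dot\cZ$ in either window.

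The sequence $m/a_m$ is regularly varying with index $1/2$, so $h_m\le C(m/n)^{1/4}n/a_n$. Take $K=\lceil(n/m)^{1/8}\rceil$. Then the height process started at any fixed time of either window stays below $C(m/n)^{1/8}n/a_n$ until the end of that window, except with $\P_n$-probability at most $C(n/m)^C2^{-(n/m)^{1/8}}$.

Apply this with $m=\lceil2^{-k}\eps n\rceil$ for $k=1,2,\dots$, stopping when $m=1$, and add the bounds using \eqref{eq:subadd}. The sum of the two maxima in \eqref{eq:ends} is then at most $2+C\eps^{1/8}n/a_n$. The total exceptional probability tends to zero with $\eps$, uniformly in large $n$. This proves \eqref{eq:ends}.

\emph{Step 2: the bulk.} By \eqref{eq:flipfin}, the bound \eqref{eq:bulk} also applies to the steps of $\dot\cZ$. Together with \eqref{eq:DL}, it shows that
\[
\sup_{t\in[\eps,1-\eps]}\Big|\frac{a_n}{2n}H^{\eps n}_{nt}-\Big(\dot R^n_t-\min_{[\eps,t]}\dot R^n\Big)\Big|\to0\quad\text{in $\P_n$-probability}.
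\]
On this range of $t$ we have $0\le H^0_{nt}-H^{\eps n}_{nt}\le H^0_{\eps n}$ and $0\le\min_{[\eps,t]}\dot R^n\le\dot R^n_\eps$. For $t\ge1-\eps$ we have $H^0_{nt}\le H^0_{(1-\eps)n}+H^{(1-\eps)n}_{nt}$. Finally, $\dot R^n$ converges to a continuous process which vanishes at $0$ and $1$. Combining these facts with \eqref{eq:ends}, and letting $\eps\to0$, gives $\sup_{[0,1]}|\wt R^n-\dot R^n|\to0$ in probability.
\end{proof}

\end{document}
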